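\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SPR}{\operatorname{SPR}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Rank}{R^{\mathrm{rank}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}

\title{Optimal Rates for Compact Equilibria in\\ Games with Stochastic Action Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

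\begin{document}
\maketitle

\begin{abstract}
In a Game with Stochastic Action Sets (GSAS), each player must choose from a randomly drawn subset of their actions. For two-player zero-sum GSAS with independent availabilities and at most $d$ actions per player, Schwarz, Li, Sim and Ling showed how to learn an approximate Nash equilibrium described by a single weight per action. After $T$ rounds and with failure probability $p$, their error bound is of order $\sqrt{d\log d/p}\;T^{-1/4}$, and they asked for a better one. We show that the minimax error in their feedback model is
\[
\Theta\Bigl(\min\Bigl\{1,\sqrt{(d+\log(1/p))/T}\Bigr\}\Bigr)
\]
for all $d\ge2$, $T\ge1$ and $p\le1/8$. Our procedure uses no samples beyond the rounds played, and it runs in polynomial time whenever $p\ge e^{-\sqrt d}$. The lower bound holds for arbitrary output strategies, so compactness costs only a constant factor. We also determine the minimax ranking regret, removing a factor $\sqrt{\log d}$ from the known bounds.
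\end{abstract}

\section{Introduction}\label{sec:intro}

Agents often learn which of their options are open only at the moment they must act. Roads close, stock runs out, and machines fail. \citet{schwarz2026gsas} model this by a Game with Stochastic Action Sets (GSAS), a normal-form game in which Nature privately hands each player a random subset of their actions. A strategy has to say what to do on every such subset, so its description can be exponentially long.

When availabilities are independent across players, a short description suffices. \citet{schwarz2026gsas} prove that any strategy can be replaced, with arbitrarily small effect on payoffs, by a \emph{compact} one, which assigns a weight to each action and plays the available actions in proportion to their weights. For two-player zero-sum (2p0s) GSAS, they learn a compact Nash equilibrium (NE) in two stages. The players first minimize \emph{ranking regret} for $T$ rounds. Each then runs stochastic approximation to turn their average play into weights. With at most $d$ actions per player, the proof of their main theorem bounds the saddle point residual (SPR) of the output, with probability $1-p$, by
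\begin{equation}\label{eq:old}
O\Bigl(\sqrt{d\log d}\,\bigl(p^{-1/2}T^{-1/4}+p^{-1}T^{-1/2}\bigr)\Bigr).
\end{equation}
Error $\epsilon$ is thus guaranteed after $O(d^2\log^2d/(p^2\epsilon^4))$ rounds, together with auxiliary samples of the availability distribution. The second stage is the bottleneck, and improving it is posed there as an open problem. It is then natural to ask how many rounds a compact equilibrium really requires, and whether it requires more than an unrestricted one.

\paragraph{Our contributions.}
We show that $\Theta((d+\log(1/p))/\epsilon^2)$ rounds are necessary and sufficient, for compact and unrestricted equilibria alike. The proof has three parts. First, we \textbf{extract compact weights at no loss in rate}. Each player fits weights to their own history of play by approximate maximum likelihood (Theorem~\ref{thm:extract}). Second, we \textbf{attain the optimal ranking regret}. A simple parameter-free learner has expected regret at most $11\sqrt{dT}$, and two further learners give the optimal dependence on $p$ (Theorems~\ref{thm:hold}--\ref{thm:forecast}). Together these yield our main result, Theorem~\ref{thm:main}. Third, we \textbf{prove a matching lower bound} (Theorem~\ref{thm:lower}). Table~\ref{tab} summarizes the rates. One computational gap remains: for $p<e^{-\sqrt d}$, we attain the optimal rate in general only with a learner that is not polynomial-time.

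\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & SPR with probability $1-p$, up to constants & Polynomial time\\
\midrule
\citet{schwarz2026gsas} & Equation~\eqref{eq:old} & yes\\
Theorem~\ref{thm:main} & $\sqrt{(d+\log(1/p))/T}$ & for $p\ge e^{-\sqrt d}$\\
Theorem~\ref{thm:main} & $\sqrt{(d+\sqrt d\log(1/p))/T}$ & for all $p$\\
Lower bound (Theorem~\ref{thm:lower}) & $\min\{1,\sqrt{(d+\log(1/p))/T}\}$ & \\
\bottomrule
\end{tabular}
\caption{Rates for learning compact equilibria of 2p0s-GSAS.}\label{tab}
\end{table}

\section{Related Work}\label{sec:related}

\paragraph{Games with stochastic action sets.}
The model, the compact representation and the reduction from NE to ranking regret are due to \citet{schwarz2026gsas}, and we keep their two-stage design. Their learner has expected ranking regret $O(\sqrt{dT\log d})$, with an additional factor $1/p$ in the tail bound. \citet{schwarz2026efg} carry the approach over to extensive-form games, again using stochastic approximation. We know of no earlier improvement of~\eqref{eq:old}.

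\paragraph{Sleeping experts and bandits.}
\citet{kleinberg2010} introduced regret against rankings and obtained $O(\sqrt{dT\log d})$ by exponential weights over all $d!$ of them. \citet{kanade2009} gave efficient algorithms for stochastic availabilities. The closest work to our first learner is that of \citet{neu2014}, who prove an $O(\sqrt{dT\log d})$ bound against a fixed policy under our feedback, and observe that a polynomial dependence on $d$ is unavoidable. We borrow their estimator, which repeats the last payoff seen for each action. We pair it with a different regularizer and a different, pathwise analysis. Under bandit feedback, \citet{schneider2023} obtain $\sqrt{dT}$ up to logarithmic factors, and \citet{huang2024} extend this to high probability. These works do not consider compact outputs.

\paragraph{Proportional weights.}
Compact strategies are choice rules in the sense of \citet{luce1959}, and fitting them by maximum likelihood is classical \citep{hunter2004}. Our fitting routine is a version of the weight updates of \citet{agrawal2018}, analyzed by a potential argument like that of \citet{altschuler2017} for matrix scaling. \citet{lavastida2021} and \citet{cohen2023} prove that proportional weights can be learned from samples for allocation problems. We need a uniform bound on the whole induced distribution with no logarithmic loss, and derive one from the classical representation of decision lists as halfspaces.

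\paragraph{Unbiased forecasting.}
Our third learner forecasts payoffs so that no test in a finite family detects a bias, and then acts on the forecasts. This template goes back to \citet{blackwell1956}; see \citet{noarov2023} and \citet{okoroafor2025} for recent forms. What we add is a family of only $5^d$ tests that controls all $d!$ rankings and can be built from observed data.

\section{Games with Stochastic Action Sets}\label{sec:prelims}

\paragraph{Notation.}
We write $\Delta(S)$ for the distributions supported on $S$, $\odot$ for the entrywise product, and $z_+=\max\{z,0\}$. For a distribution $\rho$ over sets and a vector-valued map $f$, let $\rho[f]=\E_{S\sim\rho}f(S)$. The letter $C$ denotes a universal constant that may change from line to line. Logarithms are natural, and running times count real operations.

\begin{definition}[2p0s-GSAS]
A \emph{2p0s-GSAS} consists of finite action sets $A_1,A_2$, payoffs $u_1=-u_2:A_1\times A_2\to[-1,1]$, and a distribution of nonempty availability sets $(S_1,S_2)$ with $S_i\subseteq A_i$. Player $i$ sees only $S_i$.
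\end{definition}

\begin{assumption}\label{ass}
The sets $S_1\sim\rho_1$ and $S_2\sim\rho_2$ are independent.
\end{assumption}

This assumption is in force throughout. \citet{schwarz2026gsas} show that without it, equilibria need not have short descriptions at all. We let $d\ge2$ be an upper bound on $|A_1|$ and $|A_2|$.

A \emph{strategy} $\pi$ of player $i$ maps each nonempty $S\subseteq A_i$ to some $\pi(S)\in\Delta(S)$. Its \emph{marginal} is $\rho_i[\pi]$, and $M_i$ is the convex set of all marginals. A ranking $\tau$ of $A_i$ defines the strategy $\pi^\tau$ that plays the highest-ranked available action. A positive vector $w$ defines the \emph{compact} strategy
\[
\pi^w(a\mid S)=\frac{w(a)\one\{a\in S\}}{\sum_{b\in S}w(b)}.
\]
By Assumption~\ref{ass}, player 1's expected payoff is the bilinear form $U(\mu_1,\mu_2)=\sum_{a,b}\mu_1(a)\mu_2(b)u_1(a,b)$ in the two marginals.

\begin{definition}[Saddle point residual]
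For $\mu_i\in M_i$, let
\[
\SPR(\mu_1,\mu_2)=\max_{\mu_1'\in M_1}U(\mu_1',\mu_2)-\min_{\mu_2'\in M_2}U(\mu_1,\mu_2').
\]
\end{definition}
A profile with residual at most $\epsilon$ is an $\epsilon$-NE. Since payoffs lie in $[-1,1]$, the residual is $1$-Lipschitz in each argument for the $\ell_1$-norm.

\paragraph{Feedback model.}
We use the repeated game of \citet{schwarz2026gsas}. In round $t$, player $i$ commits to a strategy $\pi_i^t$, receives a fresh set $S_i^t\sim\rho_i$, and plays $a_i^t\sim\pi_i^t(S_i^t)$. The player then learns $g_i^t(a):=u_i(a,a_{-i}^t)$ for $a\in S_i^t$, and nothing else. A \emph{procedure} gives each player a possibly randomized rule that maps their own observations to strategies, and to a final output after round $T$. The payoffs and the $\rho_i$ are unknown. \citet{schwarz2026gsas} also allow extra samples from $\rho_i$. Our upper bounds do not use them, and our lower bounds allow them.

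Let $\mu_i^t=\rho_i[\pi_i^t]$ and $\bar\mu_i=\frac1T\sum_t\mu_i^t$. Let $\bar g_i^t(a)$ be the expected payoff of action $a$ against $\pi_{-i}^t$.

\begin{definition}[Ranking regret]
$\Rank_{T,i}=\max_\tau\sum_{t=1}^T\ip{\rho_i[\pi^\tau]-\mu_i^t,\bar g_i^t}$.
\end{definition}
The ranking is chosen in hindsight. Sorting the actions by $\sum_t\bar g_i^t$ is optimal on every set at once, so the maximum may equally be taken over all strategies. Bilinearity then gives \citep[Proposition~5.3]{schwarz2026gsas}
\begin{equation}\label{eq:folk}
\SPR(\bar\mu_1,\bar\mu_2)=\bigl(\Rank_{T,1}+\Rank_{T,2}\bigr)/T.
\end{equation}

\section{Properties of Compact Strategies}\label{sec:compact}

In this section we fix one player and drop the index $i$. All proofs are in Appendix~\ref{app}. We begin by showing that one sample determines the marginals of all compact strategies at once, however unbalanced their weights are.

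\begin{proposition}\label{prop:uniform}
Let $\hat\rho$ be the empirical distribution of $n$ independent draws from $\rho$. With probability at least $1-p$, every ranking strategy and every compact strategy $\pi$ satisfies
\[
\|\hat\rho[\pi]-\rho[\pi]\|_1\le C\sqrt{(d+\log(1/p))/n}.
\]
\end{proposition}

Hence it is enough to fit weights on the sets that were seen during play. The player's own action frequencies are an ideal target, because they are exactly achievable on those same sets. Algorithm~\ref{alg:fit} raises the weight of each action that the current fit underplays and lowers the weight of each one that it overplays.

\begin{algorithm}[h]
\caption{Fitting a compact vector to a history $(S_t,a_t)_{t\le T}$}\label{alg:fit}
\begin{algorithmic}[1]
\STATE Let $\hat\rho$ and $\nu$ be the empirical distributions of $S_1,\dots,S_T$ and of $a_1,\dots,a_T$
\STATE $\theta\gets0$, \ $\delta\gets\sqrt{d/T}$
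\WHILE{$\|\nu-\hat\rho[\pi^{\exp\theta}]\|_1>\delta$}
\STATE $\theta\gets\theta+\delta\sgn(\nu-\hat\rho[\pi^{\exp\theta}])$
\ENDWHILE
\RETURN $w=\exp\theta/\|\exp\theta\|_1$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:extract}
Whatever learning rule produced the history, Algorithm~\ref{alg:fit} stops after at most $2T\log(d)/d$ updates, and with probability at least $1-p$ its output satisfies
\[
\|\rho[\pi^w]-\bar\mu\|_1\le C\sqrt{(d+\log(1/p))/T}.
\]
\end{theorem}

Each update takes $O(dT)$ time. The vector $\theta/\delta$ has integer entries in $[-T,T]$, so the output is specified exactly by $O(d\log(2T))$ bits. Theorem~\ref{thm:extract} already removes the $T^{-1/4}$ term from~\eqref{eq:old}. The remaining losses are in the regret bound.

\section{Computing Equilibria at the Optimal Rate}\label{sec:compute}

\subsection{Optimal ranking regret}

The results of this subsection hold against any adaptive opponent. Our basic learner, \textsc{Hold-FTRL} (Algorithm~\ref{alg:hold}), holds the most recently observed payoff of each action and adds the held vector to a score in every round. It plays the Euclidean projection of the scaled score onto $\Delta(S)$, also known as sparsemax \citep{martins2016}. Rarely available actions force a step size of order $1/\sqrt{dT}$. At that step size a quadratic regularizer is stable enough, and its range is constant, whereas entropy has range $\log d$.

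\begin{theorem}\label{thm:hold}
\textsc{Hold-FTRL} needs no knowledge of $T$, $p$ or $\rho$, takes $O(d\log d)$ time per round, and satisfies $\E[\Rank_T]\le11\sqrt{dT}$. If all availability sets have at most $k$ actions, then with probability at least $1-p$,
\[
\Rank_T\le C\sqrt{T(d+k\log(2/p))}.
\]
\end{theorem}

The factor $k$ arises because one unlucky round can corrupt the held payoffs of many rare actions together. \textsc{Layered Hold-FTRL} (Appendix~\ref{app:layer}) limits this effect. It sorts the availability sets into layers whose probabilities decay geometrically, so that each set contains only $O(\sqrt d)$ actions that are rare for its layer. It then runs one copy of \textsc{Hold-FTRL} per layer.

\begin{theorem}\label{thm:layer}
Given $T$ and $p$, \textsc{Layered Hold-FTRL} takes $O(d\log(dT))$ time per round, and with probability at least $1-p$,
\[
\Rank_T\le C\sqrt{T(d+\sqrt d\log(2/p))}.
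\]
\end{theorem}

For $p\ge e^{-\sqrt d}$ this is $O(\sqrt{dT})$. To cover smaller $p$ we use \textsc{Forecast-Hedge} (Appendix~\ref{app:forecast}), which never estimates the payoff of an individual action. It only checks its forecasts against tests whose value in each round is bounded and observed exactly. The price is that it maintains up to $5^d+1$ weights.

\begin{theorem}\label{thm:forecast}
For all $T$ and $p$, with probability at least $1-p$, \textsc{Forecast-Hedge} satisfies
\[
\Rank_T\le C\sqrt{T(d+\log(1/p))}.
\]
\end{theorem}

\subsection{Computing compact equilibria}

The full procedure is now simple. Each player runs one of these learners for $T$ rounds and applies Algorithm~\ref{alg:fit} to their own history.

\begin{theorem}[Main theorem]\label{thm:main}
For all $d\ge2$, $T\ge1$ and $p\in(0,1)$, there is a procedure with the following guarantee. In every 2p0s-GSAS with at most $d$ actions per player that satisfies Assumption~\ref{ass}, it plays $T$ rounds, draws no other samples, and outputs compact vectors $w_1,w_2$ such that, with probability at least $1-p$,
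\[
\SPR\bigl(\rho_1[\pi^{w_1}],\rho_2[\pi^{w_2}]\bigr)\le C\sqrt{\frac{d+\log(1/p)}{T}}.
\]
If $p\ge e^{-\sqrt d}$, its running time is $O(dT\log(dT)+T^2\log d)$. For every $p$, this running time suffices for the bound $C\sqrt{(d+\sqrt d\log(1/p))/T}$.
\end{theorem}

With \textsc{Hold-FTRL} as the learner, the procedure has no parameters at all, and the same proof gives the bound $C\sqrt{d\log(2/p)/T}$.

\subsection{Lower bounds}

\begin{theorem}\label{thm:lower}
Let $d\ge2$, $T\ge1$ and $p\le1/8$. Consider any procedure, even one that is given $\rho_1,\rho_2$ and may output arbitrary strategies. There is a 2p0s-GSAS satisfying Assumption~\ref{ass}, with $|A_1|\le d$ and $|A_2|=2$, in which with probability greater than $p$ the output has
\[
\SPR\ge\frac1{30}\min\Bigl\{1,\sqrt{\frac{d+\log(1/p)}{T}}\Bigr\}.
\]
The same statement holds with $\Rank_{T,1}/T$ in place of the SPR.
\end{theorem}

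Theorems~\ref{thm:forecast} and~\ref{thm:main} are therefore tight in $d$, $T$ and $p$ simultaneously. The construction uses the fact that players are not shown each other's actions. For horizons up to order $d^2$, showing them does not improve the dependence on $d$ and $T$.

\begin{proposition}\label{prop:central}
Let $T\le d^2/36$. Suppose a central solver knows $\rho_1,\rho_2$ and sees, in each round, both sets, both actions, and all payoffs on $S_1^t\times S_2^t$. In some 2p0s-GSAS with at most $d$ actions per player, its output has $\E[\SPR]\ge C^{-1}\min\{1,\sqrt{d/T}\}$.
\end{proposition}

\section{Discussion and Future Work}

We have determined the number of rounds needed to learn a compact equilibrium of a 2p0s-GSAS, and found that it matches the number needed for any equilibrium. We leave open (i) whether the optimal rate is attainable in polynomial time for $p<e^{-\sqrt d}$, (ii) the optimal rate for a central solver when $T\gg d^2$, where the payoff matrix can be memorized, (iii) the exact rate under bandit feedback, where Theorem~\ref{thm:extract} still applies, and (iv) analogous bounds for extensive-form GSAS.

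\appendix
\section{Omitted Proofs}\label{app}

When a single player is concerned, we drop the index $i$ and write the round as a subscript. Let $\mathcal F_{t-1}$ contain both players' histories and their strategies for round $t$. Then $\E[g_t\mid\mathcal F_{t-1}]=\bar g_t$. We write $\E_t$ for expectation given $\mathcal F_{t-1}$ \emph{and} $g_t$. By Assumption~\ref{ass}, $S_t$ still has law $\rho$ under this conditioning.

\subsection{Proof of Proposition~\ref{prop:uniform}}

For a ranking $\tau$ and $B\subseteq A$, let $E_{\tau,B}$ be the event that the top action of $S$ lies in $B$. Any two probability vectors satisfy $\|x-y\|_1=2\max_B(x(B)-y(B))$, so
\[
\max_\tau\|\hat\rho[\pi^\tau]-\rho[\pi^\tau]\|_1\le2\max_{\tau,B}|\hat\rho(E_{\tau,B})-\rho(E_{\tau,B})|.
\]
Give the $j$th action of $\tau$ the coefficient $2^{-j}$ if it lies in $B$, and $-2^{-j}$ otherwise. Then $E_{\tau,B}$ occurs exactly when the coefficients of $S$ have a positive sum. These events are thus homogeneous halfspaces in the indicator vector of $S$, and their VC dimension is at most $d$.

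For a class of events of VC dimension at most $d$, the expected maximal deviation of the empirical measure is at most $C\sqrt{d/n}$ \citep[Theorem~8.3.23]{vershynin}. Changing one draw moves this deviation by at most $1/n$. By McDiarmid's inequality, it exceeds its mean by more than $\sqrt{\log(1/p)/(2n)}$ with probability at most $p$. This proves the claim for rankings.

Given $w$, draw independent exponential variables with rates $w(a)$ and rank the actions in increasing order of these variables. The top action of $S$ is $a\in S$ with probability $w(a)/\sum_{b\in S}w(b)$. So $\pi^w$ is a mixture of ranking strategies, and the bound extends to it by convexity. \qed

\subsection{Proof of Theorem~\ref{thm:extract}}

Consider the negative log-likelihood
\[
\Lambda(\theta)=\frac1T\sum_{t=1}^T\Bigl(\log\sum_{a\in S_t}e^{\theta(a)}-\theta(a_t)\Bigr).
\]
It is nonnegative because $a_t\in S_t$. Also $\Lambda(0)\le\log d$ and $\nabla\Lambda(\theta)=\hat\rho[\pi^{\exp\theta}]-\nu$. The quantity $v^\top\nabla^2\Lambda\,v$ is an average of variances of $v(a)$, so it is at most $\|v\|_\infty^2$. Each update therefore lowers $\Lambda$ by at least $\delta\|\nabla\Lambda\|_1-\delta^2/2>\delta^2/2$. There are at most $2\log(d)/\delta^2=2T\log(d)/d\le T$ updates.

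For fixed $B\subseteq A$, the terms $\one\{a_t\in B\}-\mu_t(B)$ are martingale differences. The Azuma--Hoeffding inequality and a union bound over the at most $2^d$ sets $B$ give, with probability at least $1-p/2$,
\[
\|\nu-\bar\mu\|_1\le\sqrt{2(d\log2+\log(2/p))/T}.
\]
The sets $S_1,\dots,S_T$ are i.i.d.\ however the player acts. Proposition~\ref{prop:uniform}, with failure probability $p/2$, is uniform in $w$, so it applies to the output. We conclude by
\[
\|\rho[\pi^w]-\bar\mu\|_1\le\|\rho[\pi^w]-\hat\rho[\pi^w]\|_1+\delta+\|\nu-\bar\mu\|_1. \tag*{\qed}
\]

\subsection{Reduction to realized payoffs}

Let $\widetilde R_T=\max_\pi\sum_t\ip{\rho[\pi]-\mu_t,g_t}$. Both $\Rank_T$ and $\widetilde R_T$ are at most $2T$.

\begin{lemma}\label{lem:realized}
We have $\E[\Rank_T]\le\E[\widetilde R_T]+\sqrt{dT}$. With probability at least $1-p$, we have $\Rank_T\le\widetilde R_T+\sqrt{8T\log(d/p)}$.
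\end{lemma}
\begin{proof}
Marginals are probability vectors, so $\Rank_T-\widetilde R_T\le\max_a\sum_t\ip{e_a-\mu_t,\bar g_t-g_t}$, where $e_a$ is a unit vector. For each $a$ the summands are martingale differences, each confined to a predictable interval of length $4$. Azuma--Hoeffding and a union bound give the second claim. For the first, the terms involving $\mu_t$ have mean zero, and $\E\|\sum_t(\bar g_t-g_t)\|_2^2\le dT$.
\end{proof}

\subsection{\textsc{Hold-FTRL} and the proof of Theorem~\ref{thm:hold}}

We state the learner with two options that are needed later: a scale $\alpha\in(0,1]$, and a map $O$ that selects the actions $O(S)\subseteq S$ to refresh. The learner of Theorem~\ref{thm:hold} has $\alpha=1$ and $O(S)=S$.

\begin{algorithm}[h]
\caption{\textsc{Hold-FTRL}$(\alpha,O)$}\label{alg:hold}
\begin{algorithmic}[1]
\STATE $h_1\gets0$
\FOR{$t=1,2,\dots$}
\STATE $\eta_t\gets\sqrt{\alpha/(dt)}$, \ $z_t\gets\eta_t\sum_{s\le t}h_s$
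\STATE Use the strategy $\pi_t(S)=\arg\max_{y\in\Delta(S)}\{\ip{y,z_t}-\frac12\|y\|_2^2\}$
\STATE $h_{t+1}(a)\gets g_t(a)$ for $a\in O(S_t)$, and $h_{t+1}(a)\gets h_t(a)$ for all other $a$
\ENDFOR
\end{algorithmic}
\end{algorithm}

The maximizer has the form $\pi_t(a\mid S)=(z_t(a)-c)_+$ for $a\in S$. Here $c$ is the unique threshold making the entries sum to one, and it is found by sorting.

Fix a family $\calD$ of sets such that $\rho(\calD)\le\alpha$ and $O(S)=S$ for all $S\in\calD$. The regret incurred on $\calD$ is
\[
\widetilde R_T(\calD)=\max_\pi\sum_{t=1}^T\ip{\rho[\one_\calD(\pi-\pi_t)],g_t}.
\]
Let $I_t$ be the indicator vector of $O(S_t)$, and let $q=\E I_t$. For a strategy $\pi$, define $x^\pi$ by $q\odot x^\pi=\rho[\one_\calD\pi]$, with $x^\pi(a)=0$ when $q(a)=0$. Write $x_t=x^{\pi_t}$. Since $O(S)=S$ on $\calD$,
\begin{equation}\label{eq:x}
0\le x^\pi(a)\le1\quad\text{for all }a,\qquad\ip{x^\pi,q}\le\alpha.
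\end{equation}
Finally, set $r_t=g_t-h_t\in[-2,2]^A$ and $\xi_t=(q-I_t)\odot r_t$. Then $\E_t\xi_t=0$.

\begin{lemma}\label{lem:path}
On every trajectory, $\widetilde R_T(\calD)\le\frac{13}2\sqrt{\alpha dT}+d+\Xi$, where $\Xi=\max_\pi\sum_t\ip{x^\pi-x_t,\xi_t}$.
\end{lemma}
\begin{proof}
The update rule reads $h_{t+1}-h_t=I_t\odot r_t$, which gives the identity
\begin{equation}\label{eq:identity}
q\odot g_t=q\odot h_t+(h_{t+1}-h_t)+\xi_t.
\end{equation}
The regret against $\pi$ equals $\sum_t\ip{x^\pi-x_t,q\odot g_t}$. We insert~\eqref{eq:identity} and bound the three resulting sums. The last is at most $\Xi$.

For the first, fix $S$ and let $\phi_t(y)=\ip{y,h_t}-\frac12(\eta_t^{-1}-\eta_{t-1}^{-1})\|y\|_2^2$, with $\eta_0^{-1}=0$. The point $\pi_t(S)$ maximizes $\sum_{s\le t}\phi_s$ over $\Delta(S)$. The be-the-leader lemma \citep[Lemma~3.1]{cbl} gives $\sum_t\phi_t(\pi_t(S))\ge\sum_t\phi_t(\pi(S))$, and hence $\sum_t\ip{\pi(S)-\pi_t(S),h_t}\le1/(2\eta_T)$. Multiplying by $\one_\calD(S)$ and averaging over $S\sim\rho$ yields
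\[
\sum_t\ip{x^\pi-x_t,q\odot h_t}\le\frac{\alpha}{2\eta_T}=\tfrac12\sqrt{\alpha dT}.
\]

For the second, note that $\|z_{t+1}-z_t\|_\infty\le\eta_{t+1}+t(\eta_t-\eta_{t+1})\le\frac32\eta_t$. The threshold $c$ is monotone in $z$, and it shifts by $s$ when every entry of $z$ does. So it is $1$-Lipschitz in the $\ell_\infty$-norm. It follows that $|\pi_{t+1}(a\mid S)-\pi_t(a\mid S)|\le3\eta_t\one\{a\in S\}$, and therefore $\|x_{t+1}-x_t\|_\infty\le3\eta_t$. Summing by parts and using $h_1=0$,
\begin{align*}
\sum_{t=1}^T\ip{x^\pi-x_t,h_{t+1}-h_t}&=\ip{x^\pi-x_T,h_{T+1}}+\sum_{t<T}\ip{x_{t+1}-x_t,h_{t+1}}\\
&\le d+3d\sum_{t<T}\eta_t\le d+6\sqrt{\alpha dT}.\qedhere
\end{align*}
\end{proof}

The next lemma controls all coordinates of $\sum_t\xi_t$ together. It is a martingale analogue of tail bounds for read-$k$ families \citep{gavinsky2015}.

\begin{lemma}\label{lem:readk}
Let $0<\beta\le1/200$, and set $Z_t(a)=\beta\sum_{s\le t}\xi_s(a)-200\beta^2tq(a)$. Suppose $V\subseteq A$ and $k\ge1$ satisfy $|O(S)\cap V|\le k$ almost surely. Then with probability at least $1-p$,
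\[
\sum_{a\in V}Z_T(a)_+\le|V|\log2+k\log(1/p).
\]
\end{lemma}
\begin{proof}
Let $\Psi_t=\frac1k\sum_{a\in V}\log(1+e^{Z_t(a)})$. We show that $e^{\Psi_t}$ is a supermartingale. Fix $t$, and put $X_a=Z_t(a)-Z_{t-1}(a)$ and $\omega_a=e^{Z_{t-1}(a)}/(1+e^{Z_{t-1}(a)})$. Then
\[
|X_a|\le2\beta|q(a)-I_t(a)|+\beta q(a)\le3\beta\min\{1,q(a)+I_t(a)\}.
\]
Using $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\Psi_t-\Psi_{t-1}=\frac1k\sum_{a\in V}\log\bigl(1+\omega_a(e^{X_a}-1)\bigr)\le\frac1k\sum_{a\in V}\omega_a(X_a+X_a^2)=:W.
\]
Let $N=\frac1k\sum_{a\in V}\omega_a(q(a)+I_t(a))$ and $m=\E_tN=\frac2k\sum_{a\in V}\omega_aq(a)$. The hypothesis gives $N\le2$. Hence
\[
|W|\le6\beta N\le1,\qquad\E_tW\le-100\beta^2m+9\beta^2m,\qquad\E_tW^2\le72\beta^2m.
\]
So $\E_te^W\le1+\E_tW+\E_tW^2\le1$. Since $k\Psi_0=|V|\log2$ and $z_+\le\log(1+e^z)$, Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:tail}
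Let $F\subseteq A$ and $k\ge1$. Suppose that $|O(S)\setminus F|\le k$ almost surely, and that $q(a)\ge\alpha/k$ for all $a\in F$. Put $D=d+k\log((|F|+2)/p)$. Then with probability at least $1-p$,
\[
\widetilde R_T(\calD)\le C\bigl(\sqrt{\alpha TD}+D\bigr).
\]
\end{lemma}
\begin{proof}
Let $\beta=\min\{1/200,\sqrt{D/(\alpha T)}\}$, $p'=p/(|F|+2)$ and $\ell=\log(1/p')\ge\log2$. By~\eqref{eq:x}, every strategy has $\sum_{a\in F}x^\pi(a)\le k$. Apply Lemma~\ref{lem:readk} with failure probability $p'$ to $V=A\setminus F$, and also to each singleton in $F$, with $1$ in place of $k$. Outside these $|F|+1$ failure events, all $\pi$ satisfy
\begin{align*}
\beta\sum_t\ip{x^\pi,\xi_t}&\le\sum_{a\notin F}Z_T(a)_++k\max_{a\in F}Z_T(a)_++200\beta^2\alpha T\\
&\le d+3k\ell+200\beta^2\alpha T.
\end{align*}
Next, $-\ip{x_t,\xi_t}=B_t-\E_tB_t$ with $B_t=\ip{x_t,I_t\odot r_t}$. We have $\ip{x_t,I_t}\le2k$ and $\E_t\ip{x_t,I_t}\le\alpha$, so $|B_t|\le4k$ and $\E_tB_t^2\le8k\alpha$. Since $8\beta\le1$, this gives $\E_t\exp(-\beta\ip{x_t,\xi_t}/k)\le\exp(8\beta^2\alpha/k)$. By Markov's inequality, with probability at least $1-p'$,
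\[
-\beta\sum_t\ip{x_t,\xi_t}\le k\ell+8\beta^2\alpha T.
\]
Adding the two bounds, $\Xi\le4D/\beta+208\beta\alpha T\le212\sqrt{\alpha TD}+800D$. Now apply Lemma~\ref{lem:path}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hold}]
Let $\calD$ consist of all sets, and let $Y=\sum_t\xi_t$. Then $\E Y(a)^2\le4Tq(a)$. By~\eqref{eq:x}, $\sum_aq(a)x^\pi(a)^2\le1$, so Cauchy--Schwarz gives
\[
\E\max_\pi\ip{x^\pi,Y}\le\E\Bigl(\sum_{a:\,q(a)>0}Y(a)^2/q(a)\Bigr)^{1/2}\le2\sqrt{dT}.
\]
The terms $\ip{x_t,\xi_t}$ have mean zero. Lemmas~\ref{lem:realized} and~\ref{lem:path} thus yield $\E[\Rank_T]\le\frac{19}2\sqrt{dT}+d$, which is at most $11\sqrt{dT}$ when $T\ge d$. When $T<d$, the trivial bound $2T$ suffices.

For the tail bound, apply Lemma~\ref{lem:realized} and Lemma~\ref{lem:tail} with $F=\varnothing$, each with failure probability $p/2$. If $D\le T$ then $D\le\sqrt{TD}$. Otherwise the trivial bound again suffices.
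\end{proof}

\subsection{\textsc{Layered Hold-FTRL} and the proof of Theorem~\ref{thm:layer}}\label{app:layer}

Let $D=d+\sqrt d\log(2/p)$. We may assume $T>D$, since the claim is trivial otherwise. Set
\[
J=\bigl\lceil\log_2\sqrt{T/D}\bigr\rceil,\qquad k=8\sqrt d,\qquad s_j=2^{-j}/\sqrt d,\qquad n_j=\bigl\lceil3s_j^{-1}\log(3d\,2^{J-j}/p)\bigr\rceil.
\]
Algorithm~\ref{alg:layer} stops as soon as $T$ rounds have been played. Each family $\calC_j$ is stored implicitly through $F_0,\dots,F_{j-1}$, so a round takes $O(dJ+d\log d)$ time.

\begin{algorithm}[h]
\caption{\textsc{Layered Hold-FTRL}}\label{alg:layer}
\begin{algorithmic}[1]
\STATE $\calC_0\gets$ all nonempty subsets of $A$
\FOR{$j=0,\dots,J-1$}
\STATE Play arbitrarily for $n_j$ new rounds
\STATE $F_j\gets\{a:\ S_t\in\calC_j\text{ and }a\in S_t\text{ in at least }2s_jn_j\text{ of these rounds}\}$
\STATE $\calC_{j+1}\gets\{S\in\calC_j:|S\setminus F_j|>k\}$, \ $\calD_j\gets\calC_j\setminus\calC_{j+1}$
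\STATE $O_j(S)\gets S$ for $S\in\calD_j$, and $O_j(S)\gets S\cap F_j$ for all other $S$
\ENDFOR
\STATE Start one copy of \textsc{Hold-FTRL}$(2^{-j},O_j)$ for each $j<J$, and update all copies in every round
\STATE Follow copy $j$ when $S_t\in\calD_j$, and play arbitrarily when $S_t\in\calC_J$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
\emph{The initial rounds.} Since $2^J\le2\sqrt{T/D}$ and $\sqrt d\log d\le d$, the loop lasts
\[
\sum_{j<J}n_j\le J+3\sqrt d\,2^J\log(12d/p)\le C2^JD\le C\sqrt{TD}
\]
rounds, each of which costs at most $2$. If the horizon ends during the loop, we are done.

\emph{The layers.} Condition on $\calC_j$, and let $q_j(a)=\rho\{S\in\calC_j:a\in S\}$. By Chernoff bounds, an action with $q_j(a)\le s_j$ enters $F_j$ with probability at most $e^{-s_jn_j/3}$. An action with $q_j(a)\ge4s_j$ is left out with probability at most $e^{-s_jn_j/2}$. The total probability of these errors is at most $\sum_{j<J}2^{j-J}p/3\le p/3$. Suppose that none occurs. Markov's inequality then gives
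\[
\rho(\calC_{j+1})\le\frac1k\sum_{a\notin F_j}q_j(a)\le\frac{4s_jd}{k}=2^{-j-1}.
\]
Thus $\rho(\calD_j)\le2^{-j}$ for all $j<J$. By construction, $|O_j(S)\setminus F_j|\le k$ for every $S$. For $a\in F_j$ we have $\Pr(a\in O_j(S))\ge q_j(a)\ge s_j\ge2^{-j}/k$. So, conditionally on the initial rounds, copy $j$ meets the hypotheses of Lemma~\ref{lem:tail} with $\calD=\calD_j$, $F=F_j$ and $\alpha=2^{-j}$.

\emph{The remaining rounds.} Apply Lemma~\ref{lem:tail} to copy $j$ with failure probability $2^{-j}p/6$. The quantity called $D$ in that lemma is then at most
\[
d+8\sqrt d\log\bigl(6\cdot2^j(d+2)/p\bigr)\le C(j+1)D.
\]
The families $\calD_0,\dots,\calD_{J-1},\calC_J$ partition $\calC_0$, and $\calC_J$ contributes at most $2T2^{-J}\le2\sqrt{TD}$. Outside a further event of probability $p/3$,
\[
\widetilde R_T\le C\sqrt{TD}+C\sum_{j<J}\Bigl(\sqrt{2^{-j}(j+1)TD}+(j+1)D\Bigr)\le C\sqrt{TD},
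\]
where we used $J^2D\le2^{J+1}D\le4\sqrt{TD}$. Lemma~\ref{lem:realized} with failure probability $p/3$ completes the proof.
\end{proof}

\subsection{\textsc{Forecast-Hedge} and the proof of Theorem~\ref{thm:forecast}}\label{app:forecast}

We use two standard facts. First, exponential weights with rate $\gamma$ on $N$ experts, with rewards in $[-b,b]$, has regret at most $\log(N)/\gamma+\gamma b^2n/2$ over $n$ rounds \citep[Theorem~2.2]{cbl}. Second, by the volume argument, the unit sphere of any normed space of dimension at most $d$ has a $\frac12$-net of size at most $5^d$.

The learner plays arbitrarily in round $1$ and then restarts in blocks. For $n=1,2,4,\dots$, a block covers rounds $n+1,\dots,2n$. Within a block, $\hat\rho$ is the empirical distribution of $S_1,\dots,S_n$, and sums run over rounds of that block only. Define
\[
\|x\|_{\hat\rho}=\E_{S\sim\hat\rho}\max_{a\in S}|x(a)|.
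\]
This is a norm on the vectors supported on the actions seen so far, and it ignores the other coordinates. Let $\calN$ be a $\frac12$-net of its unit sphere with $|\calN|\le5^d$. For $y\in\calN$, let $\tau_y$ rank the actions by decreasing $|y(a)|$, and define the \emph{test}
\[
f_y(S)=\sgn(y)\odot\pi^{\tau_y}(S).
\]
We have $\ip{\hat\rho[f_y],y}=1$, and $|\ip{\hat\rho[f_y],x}|\le\|x\|_{\hat\rho}$ for all $x$. Approximating a unit vector by a point of the net therefore shows that
\begin{equation}\label{eq:norming}
\|x\|_{\hat\rho}\le2\max_{y\in\calN}\ip{\hat\rho[f_y],x}\qquad\text{for all }x\in\mathbb R^A.
\end{equation}

\begin{algorithm}[h]
\caption{One block of \textsc{Forecast-Hedge}, with $\gamma=\sqrt{d/n}$}\label{alg:forecast}
\begin{algorithmic}[1]
\FOR{$t=n+1,\dots,2n$}
\STATE Use the compact strategy $\pi_t$ with weights $\exp(\gamma\sum_{s<t}h_s)$
\STATE $f_{y,t}\gets f_y$ for $y\in\calN$, and $f_{0,t}\gets-\pi_t$
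\STATE Let $\lambda_t\in\Delta(\calN\cup\{0\})$ satisfy $\lambda_t(y)\propto\exp\bigl(\gamma\sum_{s<t}\ip{f_{y,s}(S_s),g_s-h_s}\bigr)$
\STATE $\bar f_t\gets\sum_y\lambda_t(y)f_{y,t}$, and set the forecast $h_t\gets\sgn(\hat\rho[\bar f_t])$
\ENDFOR
\end{algorithmic}
\end{algorithm}

Each $f_{y,s}(S_s)$ is supported on $S_s$, so Algorithm~\ref{alg:forecast} uses only observed payoffs. The quantities $\pi_t$, $\bar f_t$ and $h_t$ are determined before round $t$.

\begin{proof}[Proof of Theorem~\ref{thm:forecast}]
Consider one block, possibly cut short at round $T$, and a failure probability $p'$. Let $r_t=g_t-h_t$ and $\epsilon=\sqrt{(d+\log(1/p'))/n}$. With probability at least $1-p'$, the following two statements hold.
\begin{enumerate}
\item[(a)] $\|\hat\rho[f]-\rho[f]\|_1\le C\epsilon$ whenever $f$ is a ranking strategy, some $f_{y,t}$, or some $\bar f_t$. This follows from Proposition~\ref{prop:uniform}, since sign changes and averaging do not increase the error.
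\item[(b)] $|\sum_t\ip{f_t(S_t)-\rho[f_t],r_t}|\le Cn\epsilon$ for the sequence $f_t=\bar f_t$ and for each sequence $f_t=f_{y,t}$. This follows from Azuma--Hoeffding and a union bound over at most $5^d+2$ martingales, whose increments are bounded by $4$.
\end{enumerate}

Since $\|g_t\|_\infty\le1$, the choice of $h_t$ ensures $\ip{\hat\rho[\bar f_t],r_t}\le0$. By (a), $\ip{\rho[\bar f_t],r_t}\le C\epsilon$. By (b), $\sum_t\ip{\bar f_t(S_t),r_t}\le Cn\epsilon$. The weights $\lambda_t$ are exponential weights for rewards in $[-2,2]$, so their regret is at most $C\sqrt{dn}$. Using (b) once more,
\begin{equation}\label{eq:tests}
\sum_t\ip{\rho[f_{y,t}],r_t}\le Cn\epsilon\qquad\text{for all }y\in\calN\cup\{0\}.
\end{equation}
Let $X=\sum_tr_t$, so that $\|X\|_\infty\le2n$. For any ranking $\tau$, we apply (a), then \eqref{eq:norming} and (a), and then~\eqref{eq:tests}:
\[
\ip{\rho[\pi^\tau],X}\le\|X\|_{\hat\rho}+Cn\epsilon\le2\max_{y\in\calN}\ip{\rho[f_y],X}+Cn\epsilon\le Cn\epsilon.
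\]
The case $y=0$ of~\eqref{eq:tests} says that $-\sum_t\ip{\mu_t,r_t}\le Cn\epsilon$. Finally, for each fixed $S$, the distributions $\pi_t(S)$ are exponential weights on $S$ for the rewards $h_t$. Averaging their regret bound over $S\sim\rho$ gives $\sum_t\ip{\rho[\pi^\tau]-\mu_t,h_t}\le C\sqrt{dn}$. Adding the last three bounds, for all $\tau$,
\[
\sum_t\ip{\rho[\pi^\tau]-\mu_t,g_t}\le C\sqrt{n(d+\log(1/p'))}.
\]

The case $T=1$ is trivial. Otherwise let $J$ be the largest integer with $2^J<T$, and take $p'=2^{j-J-2}p$ for the block with $n=2^j$. With probability at least $1-p/2$,
\[
\widetilde R_T\le2+C\sum_{j=0}^J\sqrt{2^j\bigl(d+\log(1/p)+J-j+2\bigr)}\le C\sqrt{T(d+\log(1/p))}.
\]
Lemma~\ref{lem:realized} with failure probability $p/2$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By~\eqref{eq:folk} and the Lipschitz property of the residual,
\[
\SPR\bigl(\rho_1[\pi^{w_1}],\rho_2[\pi^{w_2}]\bigr)\le\frac{\Rank_{T,1}+\Rank_{T,2}}{T}+\sum_{i=1}^2\|\rho_i[\pi^{w_i}]-\bar\mu_i\|_1.
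\]
We bound each of the four terms with failure probability $p/4$. Theorem~\ref{thm:extract} handles the last two. If the players use \textsc{Forecast-Hedge}, Theorem~\ref{thm:forecast} gives the first claim. If they use \textsc{Layered Hold-FTRL}, Theorem~\ref{thm:layer} gives the bound $C\sqrt{(d+\sqrt d\log(1/p))/T}$. For $p\ge e^{-\sqrt d}$ we have $\sqrt d\log(1/p)\le d$, so this again implies the first claim. In that case learning takes $O(dT\log(dT))$ time, and Algorithm~\ref{alg:fit} takes $O(dT+T^2\log d)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

The proof uses the standard hypercube and two-point methods \citep[Chapter~2]{tsybakov}. Fix $m\le d/2$, $\epsilon\in(0,\frac12]$ and $\sigma\in\{\pm1\}^m$. Player 1 has actions $(j,s)\in[m]\times\{\pm1\}$, and is offered the pair $\{(j,1),(j,-1)\}$ for a uniformly random $j$. Player 2 has actions $b\in\{\pm1\}$, and is offered a single one, which equals $1$ with probability $(1+\epsilon)/2$. The payoff is
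\[
u_1((j,s),b)=s\,\sigma_jb.
\]
Neither $\rho_1$ nor $\rho_2$ depends on $\sigma$, and player 2 has only one strategy. Let $y_j\in[-1,1]$ be the mean of $s$ under player 1's output on the $j$th pair. Then
\[
\SPR=\epsilon Z,\qquad Z=\frac1m\sum_{j=1}^m(1-\sigma_jy_j)\in[0,2].
\]
Whatever player 1 does, the feedback in round $t$ is a function of $(j_t,\sigma_{j_t}b_t)$. Flipping one coordinate of $\sigma$ changes the law of these $T$ pairs by a Kullback--Leibler divergence
\[
K=\frac Tm\,\epsilon\log\frac{1+\epsilon}{1-\epsilon}\le\frac{4\epsilon^2T}{m}.
\]

\emph{Case $d\ge\log(1/p)$.} Take $m=\lfloor d/2\rfloor\ge d/3$ and $\epsilon=\min\{\frac12,\sqrt{m/(8T)}\}$, and draw $\sigma$ uniformly. By Pinsker's inequality, $\E[\sigma_jy_j]\le\sqrt{K/2}\le\frac12$, so $\E Z\ge\frac12$. Since $Z\le2$, we get $\Pr(Z>\frac14)\ge\frac17>p$. The same holds for some fixed $\sigma$. On this event,
\[
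\SPR>\tfrac14\min\Bigl\{\tfrac12,\sqrt{(d+\log(1/p))/(48T)}\Bigr\}.
\]

\emph{Case $d<\log(1/p)$.} Take $m=1$ and $\epsilon=\min\{\frac12,\sqrt{\log(1/p)/(16T)}\}$, so that $K\le\frac14\log(1/p)$. By the Bretagnolle--Huber inequality, the two error probabilities of any test between $\sigma=1$ and $\sigma=-1$ sum to at least $\frac12e^{-K}$. Hence for one of the two signs, $\Pr(\sigma y_1\le0)\ge\frac14p^{1/4}>p$, where we used $p\le\frac18$. On this event,
\[
\SPR\ge\epsilon\ge\min\Bigl\{\tfrac12,\sqrt{(d+\log(1/p))/(32T)}\Bigr\}.
\]

Both bounds imply the stated one. For the regret, let player 1 output $\frac1T\sum_t\pi_1^t$. Since $\Rank_{T,2}=0$, Equation~\eqref{eq:folk} shows that the resulting SPR equals $\Rank_{T,1}/T$. \qed

\subsection{Proof of Proposition~\ref{prop:central}}

Keep player 1 as above with $m=\lfloor d/2\rfloor$. Give player 2 a total of $n=\lceil12T/m\rceil\le d$ actions, of which a single uniformly random one is offered. Let $u_1((j,s),b)=s\,\sigma_{jb}$, where the $\sigma_{jb}$ are independent uniform signs. With $X_j=\sum_b\sigma_{jb}$ and $y_j$ as before,
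\[
\SPR=\frac1{mn}\sum_{j=1}^m\bigl(|X_j|-y_jX_j\bigr).
\]
Each round reveals one sign, at a position independent of $\sigma$. Let $X_j'$ be the sum of the distinct revealed entries of row $j$. The remaining entries have conditional mean zero, so
\[
\E[y_jX_j]=\E[y_jX_j']\le\bigl(\E(X_j')^2\bigr)^{1/2}\le\sqrt{T/m}\le\sqrt{n/12}.
\]
By H\"older's inequality, $\E|X_j|\ge(\E X_j^2)^{3/2}/(\E X_j^4)^{1/2}\ge\sqrt{n/3}$. Therefore $\E[\SPR]\ge1/\sqrt{12n}$ on average over $\sigma$, and hence for some fixed $\sigma$. The claim follows from $n\le1+36T/d$. \qed

\end{document}
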